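\documentclass[12pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}

\title{\textsc{Unique factorisation for algebras with modular congruence lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We prove that an algebra with a one-element subalgebra, whose congruence lattice is modular of finite height, factors uniquely as a direct product of directly indecomposable algebras. This is the common generalisation of the Birkhoff--Ore theorem and of J\'onsson's theorem asked for by McKenzie, McNulty and Taylor. The algebra need not be finite, its congruences need not permute, and nothing is assumed about the variety it generates. The main step is an exchange theorem, which we prove on the fibre over the base point and then reflect back to the whole algebra. Using the pointification functor studied by Mantovani and Messora, we also treat algebras without a one-element subalgebra: if the pointification has a modular congruence lattice of finite height, then factorisation is unique up to isotopy.

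\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A module of finite length, or a group satisfying both chain conditions on normal subgroups, is a direct product of indecomposable factors in essentially one way. This is the Krull--Schmidt theorem. Its hypothesis concerns only the lattice of congruences, which for modules and groups is always modular, and it is natural to ask how far this lattice alone accounts for the result. Some form of zero has to be retained, since without a one-element subalgebra uniqueness fails already for a four-element algebra with permuting congruences.

Two classical theorems apply to an algebra $A$ which has a one-element subalgebra and whose congruence lattice $\Con A$ is modular of finite height. The Birkhoff--Ore theorem (\cite{ORE,BIRKHOFF}) gives unique factorisation if, in addition, the congruences of $A$ \emph{permute}. J\'onsson's theorem (\cite{JONSSON}) gives it if, in addition, $A$ is \emph{finite}. McKenzie, McNulty and Taylor present both results in \cite[Section~5.3]{MMT}, and leave open the problem of their common generalisation:
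\begin{quote}
\emph{Is every algebra with a one-element subalgebra and a modular congruence lattice of finite height uniquely factorable?}
\end{quote}
The difficulty is that lattice theory produces complementary congruences, whereas a direct decomposition requires complementary congruences which permute. Thus one obtains injective comparison maps, and has to show that they are surjective. In J\'onsson's setting this is done by counting. When the whole variety generated by $A$ is congruence-modular, the commutator is available, and Gumm and Herrmann used it to obtain refinement and cancellation theorems (\cite{GH}). That method does not apply here, as even $\Con(A\times A)$ may fail to be modular. The problem was also studied by Freese in unpublished notes (\cite{FREESE}, which we cite from memory), where the lattice $M_4$ appears as the critical case. We know of no earlier solution.

The purpose of this paper is to answer the question affirmatively. Our argument resembles the approach of Mantovani and Messora (\cite{MM}), which builds on G.~Janelidze's ideally exact categories (\cite{IDE}): one pulls a problem back to the initial object, solves it there by means that require a zero, and reflects the answer back by conservativity. In the pointed case, the comparison map is a morphism over a factor $C$, and we study its pullback along $0\to C$. As no short five lemma is at our disposal, the reflection of invertibility has to be proved by hand. In the non-pointed case we apply the pointification functor of \cite{MM} as it stands.

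We begin in Section~\ref{sec:point} by describing the pointification of an algebra as a many-sorted pointed algebra. Section~\ref{sec:double} collects the elementary consequences of modularity for an algebra with two decompositions $B\times C\cong D\times E$. Section~\ref{sec:exchange} contains the main new argument, which replaces counting. We show that, modulo a congruence which causes no difficulty, homomorphisms from $B\times C$ to the factors are determined by their restrictions to the two axes. The two decompositions then provide enough `translations' to make the image of the pulled-back comparison map a union of classes of a congruence, and this congruence turns out to be so large that the map is surjective.

The rest of the paper follows the classical pattern of Fitting's lemma and of J\'onsson's proof. In Section~\ref{sec:fitting} we refine any two decompositions into two factors, and in Section~\ref{sec:unique} we deduce unique factorisation, both up to isotopy (Theorem~\ref{thm:isotopy}) and in the form asked for above (Theorem~\ref{thm:main}). Apart from basic facts on congruences and modular lattices, the proofs are self-contained.

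\section{Pointification of an algebra}
\label{sec:point}

All algebras are finitary and non-empty. We allow many-sorted algebras, with every sort non-empty. Products, homomorphisms and congruences are then taken sortwise, and the elements occurring together in a pair or in an equation are understood to have the same sort. A \emph{pointed algebra} is an algebra with a chosen subalgebra that has exactly one element, written $0$, in each sort. A homomorphism is \emph{pointed} if it preserves $0$. Quotients and products of pointed algebras are pointed, and the constant map $0$ between two pointed algebras of the same signature is a homomorphism.

We write $\Delta$ and $\nabla$ for the least and the greatest congruence. In a modular lattice of finite height, the height function satisfies
\[
\hgt(x\wedge y)+\hgt(x\vee y)=\hgt(x)+\hgt(y).
\]

Fix a one-sorted signature and an algebra $S$. An \emph{algebra under $S$} is an algebra $A$ with a homomorphism $i\colon S\to A$; for instance, $S$ may be any subalgebra of $A$. Quotients of $A$ are again algebras under $S$. The category of algebras under $S$ has initial object $S$, and $S\to1$ is surjective, so that this category is \emph{propointed} in the sense of \cite{MM}. Its pointification functor, the pullback along $S\to 1$, sends $A$ to the projection $A\times S\to S$ with section $(i,1_S)$. We shall work with the family of fibres of this projection.

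\begin{definition}
Let $A$ be an algebra under $S$. The \emph{pointification} $P(A)$ is the following pointed algebra. It has one sort for each $z\in S$, with carrier $A$ and base point $i(z)$. For each $n$-ary basic operation $\omega$ and all $z_1,\dots,z_n\in S$, it has an operation from the sorts $z_1,\dots,z_n$ to the sort $\omega(z_1,\dots,z_n)$, which acts as $\omega$ does on $A$. For a morphism $f$ of algebras under $S$, the homomorphism $P(f)$ acts as $f$ in every sort.

We call $A$ \emph{admissible} if $\Con P(A)$ is modular of finite height.
\end{definition}

\begin{proposition}
\label{prop:P}
Let $A$ be an algebra under $S$.
\begin{enumerate}[(1)]
\item The functor $P$ preserves finite products and is conservative.
\item For $\theta\in\Con A$, let $P\theta$ be the relation equal to $\theta$ in every sort. Then $\theta\mapsto P\theta$ is an embedding of bounded lattices $\Con A\to\Con P(A)$, and $P(A/\theta)=P(A)/P\theta$.
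\item If $A$ is admissible, then $\Con A$ is modular of finite height, and every quotient of $A$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Products are computed sortwise. Since there is at least one sort, $P(f)$ is bijective only if $f$ is. This gives (1). In both lattices of (2), meets and joins are those of equivalence relations, computed sortwise, and (2) follows. Finally, by (2), $\Con A$ is isomorphic to a sublattice of $\Con P(A)$, and $\Con P(A/\theta)$ is isomorphic to an interval of it.
\end{proof}

\begin{example}
\label{ex:point}
If $S$ is a one-element subalgebra of $A$, then $P(A)$ is $A$ itself with that element as base point. In this case $A$ is admissible exactly when $\Con A$ is modular of finite height.
\end{example}

\begin{example}
\label{ex:variety}
In general, the congruences of $P(A)$ correspond to those of $A\times S$ contained in the kernel of the projection onto $S$. If $\Con(A\times S)$ is modular, this interval transposes onto a copy of $\Con A$. Hence an algebra in a congruence-modular variety whose congruence lattice has finite height is admissible under each of its subalgebras.
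\end{example}

\section{Double decompositions}
\label{sec:double}

We now fix the notation for comparing two direct decompositions. In this section $A$ is an algebra, possibly many-sorted, such that $\Con A$ is modular of finite height.

\begin{definition}
A \emph{double decomposition} $(B,C;D,E)$ of $A$ consists of quotients
\[
B=A/\beta,\qquad C=A/\gamma,\qquad D=A/\delta,\qquad E=A/\varepsilon,
\]
called its \emph{factors}, such that the canonical maps $A\to B\times C$ and $A\to D\times E$ are isomorphisms. It is \emph{transversal} if $\gamma\wedge\delta=\Delta=\beta\wedge\varepsilon$.
\end{definition}

We identify $A$ with either product. The change of coordinates is given by mutually inverse homomorphisms
\[
(\dd,\ee)\colon B\times C\to D\times E,\qquad (\bb,\cc)\colon D\times E\to B\times C.
\]
The functions obtained from $\bb,\cc,\dd,\ee$ by fixing one argument will be called \emph{transition maps}. For instance, the transition maps $B\to D$ are the functions $\dd(-,c)$, and the transition maps $E\to C$ are the functions $\cc(d,-)$. They need not be homomorphisms. The transition maps $B\to D$ are all injective if and only if $\gamma\wedge\delta=\Delta$, and they are all bijective if and only if $A\to D\times C$ is an isomorphism. The same applies to the other pairs of factors.

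We shall use two \emph{symmetries}, which replace $(B,C;D,E)$ by $(D,E;B,C)$ and by $(C,B;E,D)$ respectively. Both preserve transversality.

The next lemma is a special case of Gumm's shifting lemma (\cite{GUMM}).

\begin{lemma}
\label{lem:shift}
Let $h\colon B\times C\to X$ be a homomorphism. If $h(b,c)=h(b',c)$ for some $c$, then $h(b,c')=h(b',c')$ for all $c'$. The same holds with the two variables interchanged, and for homomorphisms defined on $D\times E$.
\end{lemma}

\begin{proof}
Put $\theta=\gamma\wedge\ker h$. We have
$(b,c')\mathrel\beta(b,c)\mathrel\theta(b',c)\mathrel\beta(b',c')$.
Hence $(b,c')$ and $(b',c')$ are related by $\gamma\wedge(\beta\vee\theta)$. By modularity this congruence is $(\gamma\wedge\beta)\vee\theta=\theta$.
\end{proof}

In particular, given factors $X$ and $Y$ from different decompositions and $\psi\in\Con Y$, \emph{all transition maps $X\to Y$ (in a given sort) yield the same inverse image of $\psi$}. For $X=B$ and $Y=D$, say, this is the lemma applied to the composite of $\dd$ with $D\to D/\psi$.

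\begin{lemma}
\label{lem:height}
A double decomposition is transversal if and only if $\gamma\vee\delta=\nabla=\beta\vee\varepsilon$.
\end{lemma}

\begin{proof}
Since $\beta,\gamma$ are complementary, and so are $\delta,\varepsilon$, the heights of these four congruences add up to $2\hgt(\nabla)$. Therefore
\[
\hgt(\gamma\wedge\delta)+\hgt(\beta\wedge\varepsilon)
=\bigl(\hgt(\nabla)-\hgt(\gamma\vee\delta)\bigr)+\bigl(\hgt(\nabla)-\hgt(\beta\vee\varepsilon)\bigr).\qedhere
\]
\end{proof}

\begin{definition}
A family of congruences $\theta_B,\theta_C,\theta_D,\theta_E$ on the four factors is \emph{compatible} if every transition map $X\to Y$ sends $\theta_X$ into $\theta_Y$.
\end{definition}

\begin{remark}
\label{rmk:compatible}
By Lemma~\ref{lem:shift}, it suffices to test one transition map, in each sort, for each of the eight pairs $(X,Y)$. For a compatible family, changing one coordinate at a time shows that $\theta_B\times\theta_C$ and $\theta_D\times\theta_E$ are the same congruence $\theta$ of $A$. The quotients $X/\theta_X$ thus form a double decomposition of $A/\theta$. If the original one is transversal, then so is this one, because the condition of Lemma~\ref{lem:height} persists when the four kernels are enlarged.
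\end{remark}

\section{The exchange theorem}
\label{sec:exchange}

For a transversal double decomposition, the maps $A\to D\times C$ and $A\to B\times E$ are injective. If $A$ is finite, comparing cardinalities shows that they are bijective. This section is devoted to proving that a base point may take the place of finiteness.

\begin{theorem}
\label{thm:exchange}
Let $A$ be a pointed algebra, possibly many-sorted, such that $\Con A$ is modular of finite height. For every transversal double decomposition $(B,C;D,E)$ of $A$, the canonical maps $A\to D\times C$ and $A\to B\times E$ are isomorphisms.
\end{theorem}

We keep these hypotheses until the end of the proof. By the \emph{axes} of $B\times C$ we mean the subalgebras $B\times0$ and $0\times C$, and similarly for $D\times E$. Restricting the change of coordinates to the axes gives eight pointed homomorphisms:
\[
\begin{aligned}
p&=\dd(-,0)\colon B\to D, &\qquad p'&=\bb(-,0)\colon D\to B,\\
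q&=\dd(0,-)\colon C\to D, & q'&=\bb(0,-)\colon E\to B,\\
r&=\ee(-,0)\colon B\to E, & r'&=\cc(-,0)\colon D\to C,\\
s&=\ee(0,-)\colon C\to E, & s'&=\cc(0,-)\colon E\to C.
\end{aligned}
\]
By transversality, $p,p',s,s'$ are injective. Observe that $p$ is the pullback along $0\to C$ of the map $B\times C\to D\times C$ that we wish to invert. Since $(\dd,\ee)$ and $(\bb,\cc)$ are mutually inverse, we have
\begin{equation}
\label{eq:zero}
\bb(qc,sc)=0,\qquad \ee(p'd,r'd)=0,\qquad \dd(q'e,s'e)=0
\end{equation}
for all $c\in C$, $d\in D$ and $e\in E$.

\begin{lemma}
\label{lem:basic}
Let $X$ be a pointed algebra.
\begin{enumerate}[(a)]
\item A homomorphism $h\colon A\to X$ that vanishes on both axes of one of the two decompositions is zero.
\item If $h\colon B\times C\to X$ is a homomorphism and $h(-,0)$ is injective, then every $h(-,c)$ is injective. The same holds for $D\times E$.
\item If $f\colon E\to X$ is a pointed homomorphism with $fs=0$, then $f=0$. If $f\colon C\to X$ is a pointed homomorphism with $fs'=0$, then $f=0$.
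\end{enumerate}
\end{lemma}

\begin{proof}
For (a), if $h$ vanishes on the axes of $B\times C$, then $h(b,0)=h(0,0)$, and Lemma~\ref{lem:shift} gives $h(b,c)=h(0,c)=0$. The case of $D\times E$ is the same. Item (b) is immediate from Lemma~\ref{lem:shift}.

For (c), suppose $fs=0$. Then $f\ee(0,c)=f\ee(0,0)$, so that $f\ee(b,c)=f\ee(b,0)$ for all $b$ and $c$. The kernel of $f\ee\colon A\to X$ therefore contains $\beta$. It also contains $\varepsilon$, and hence equals $\nabla$ by Lemma~\ref{lem:height}. As $\ee$ is surjective, $f=0$. The second assertion is symmetric.
\end{proof}

Item (a) does not say that a homomorphism is \emph{determined} by its restrictions to the axes, as it would be in a unital category (see \cite{BB}). To measure the difference, define for each factor $X$ the congruence
\[
\rho_X=\bigcap_{v\colon X\to C}\ker(qv)\ \cap\bigcap_{w\colon X\to D}\ker(r'w),
\]
where $v$ and $w$ range over all pointed homomorphisms.

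\begin{lemma}
\label{lem:rho}
The family $(\rho_X)$ has the following properties.
\begin{enumerate}[(a)]
\item It is compatible, $\rho_C\le\ker q$ and $\rho_D\le\ker r'$.
\item If $X$ is a factor and two pointed homomorphisms $g,h\colon A\to X$ agree on both axes of one of the two decompositions, then $g(x)\mathrel{\rho_X}h(x)$ for all $x\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every pointed homomorphism $X\to Y$ between factors sends $\rho_X$ into $\rho_Y$. Applying this to the eight homomorphisms above gives compatibility, by Remark~\ref{rmk:compatible}. The two inclusions are obtained by taking $v$, respectively $w$, to be an identity.

For (b), let $v\colon X\to C$ be a pointed homomorphism. By \eqref{eq:zero}, the homomorphism
\[
A\to B,\qquad x\mapsto\bb\bigl(qvg(x),svh(x)\bigr)
\]
vanishes wherever $g$ and $h$ agree. It is therefore zero, by Lemma~\ref{lem:basic}(a). Thus
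\[
\bb\bigl(qvg(x),svh(x)\bigr)=0=\bb\bigl(qvh(x),svh(x)\bigr)
\]
for every $x$, and $\beta\wedge\varepsilon=\Delta$ gives $qvg(x)=qvh(x)$. In the same way, for a pointed homomorphism $w\colon X\to D$ we obtain
\[
\ee\bigl(p'wh(x),r'wg(x)\bigr)=0=\ee\bigl(p'wh(x),r'wh(x)\bigr),
\]
and $\beta\wedge\varepsilon=\Delta$ gives $r'wg(x)=r'wh(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
By transversality and symmetry, it is enough to show that $A\to D\times C$ is surjective. We argue by induction on the height of $\Con A$, and divide the proof into five steps.

\medskip
\noindent\emph{Step 1. Reduction to the case where all $\rho_X$ are trivial.}
Suppose that some $\rho_X$ differs from $\Delta$. By Remark~\ref{rmk:compatible}, the algebras $X/\rho_X$ form a transversal double decomposition of a proper quotient of $A$, to which the induction hypothesis applies. Write $x_B,x_C,x_D,x_E$ for the coordinates of an element $x\in A$. Given $d\in D$ and $c\in C$, there is then an $x\in A$ with $x_D\mathrel{\rho_D}d$ and $x_C\mathrel{\rho_C}c$.

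Let $y$ be the element with $y_D=d$ and $y_E=x_E$. Since $\rho_D\le\ker r'$, we have $\cc(d,0)=\cc(x_D,0)$, and so $y_C=x_C$ by Lemma~\ref{lem:shift}. Next, let $z$ be the element with $z_B=y_B$ and $z_C=c$. Since $\rho_C\le\ker q$, we have $\dd(0,c)=\dd(0,y_C)$, and so $z_D=y_D$ by the same lemma. Thus $(z_D,z_C)=(d,c)$, as required.

We may therefore assume that every $\rho_X$ is $\Delta$. By Lemma~\ref{lem:rho}(b), the following property holds.
\begin{enumerate}[(U)]
\item[(U)] Two pointed homomorphisms from $A$ to a factor are equal as soon as they agree on both axes of one of the two decompositions.
\end{enumerate}
This property is invariant under both symmetries, and we make no further use of the $\rho_X$.

\medskip
\noindent\emph{Step 2. Translations.}
Define pointed homomorphisms $\sigma,\tau\colon B\times C\to B$ and $T\colon D\times E\to D$ by the formulas in the first column below. The other two columns record their restrictions to the axes.
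\[
\begin{aligned}
\sigma(b,c)&=\bb\bigl(pb,\ee(b,c)\bigr), &\qquad \sigma(b,0)&=b, &\qquad \sigma(0,c)&=q'sc,\\
\tau(b,c)&=\bb\bigl(\dd(b,c),rb\bigr), & \tau(b,0)&=b, & \tau(0,c)&=p'qc,\\
T(d,e)&=\dd\bigl(\bb(d,e),r'd\bigr), & T(d,0)&=d, & T(0,e)&=pq'e.
\end{aligned}
\]
By Lemma~\ref{lem:basic}(b), all the maps $\sigma(-,c)$, $\tau(-,c)$ and $T(-,e)$ are injective. Put $u=s's\colon C\to C$. We claim that
\begin{align}
T(pb,sc)&=p\sigma(b,c),\label{eq:1}\\
\tau(p'pb,c)&=p'\dd(b,c),\label{eq:2}\\
\sigma(p'd,s'e)&=\bb(d,ss'e),\label{eq:3}\\
\sigma\bigl(\tau(b,uc),uc\bigr)&=b.\label{eq:4}
\end{align}
Each side is a pointed homomorphism from $B\times C$ or $D\times E$ to a factor, so by (U) we need only compare them on the axes. Both sides of \eqref{eq:1} restrict to $p$ and $pq's$. Both sides of \eqref{eq:2} restrict to $p'p$ and $p'q$. Both sides of \eqref{eq:3} restrict to $p'$ and $q'ss'$. Equation \eqref{eq:4} is clear for $c=0$. For $b=0$, we use \eqref{eq:3} with $d=quc$ and $e=sc$, and then \eqref{eq:zero}:
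\[
\sigma\bigl(\tau(0,uc),uc\bigr)=\sigma(p'quc,s'sc)=\bb(quc,suc)=0.
\]

\medskip
\noindent\emph{Step 3. The image of $p$ is a union of congruence classes.}
Consider the relation
\[
R=\bigl\{\bigl(d,T(d,suc)\bigr)\bigm| d\in D,\ c\in C\bigr\}.
\]
It is the image of a homomorphism $D\times C\to D\times D$, and it contains the diagonal (take $c=0$). It is therefore preserved by all unary polynomials of $D$, and so the equivalence relation $\nu$ generated by $R$ is a congruence.

We show that $d\in p(B)$ if and only if $T(d,suc)\in p(B)$. One implication is \eqref{eq:1}. Conversely, suppose that $T(d,suc)=pb$, and put $b_1=\tau(b,uc)$. By \eqref{eq:4} and \eqref{eq:1},
\[
T(d,suc)=p\sigma(b_1,uc)=T(pb_1,suc).
\]
Since $T(-,suc)$ is injective, $d=pb_1$. It follows that $p(B)$ is a union of $\nu$-classes.

\medskip
\noindent\emph{Step 4. The map $p$ is an isomorphism.}
Let $f\colon D\to D/\nu$ be the quotient map. Taking $d=0$ in the definition of $R$ gives $fpq'ss's=0$. Three applications of Lemma~\ref{lem:basic}(c) yield $fpq'=0$, that is, $f\dd(q'e,0)=f\dd(0,0)$ for all $e$. By Lemma~\ref{lem:shift} and \eqref{eq:zero},
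\[
fqs'e=f\dd(0,s'e)=f\dd(q'e,s'e)=0.
\]
Hence $fq=0$, again by Lemma~\ref{lem:basic}(c). This says that $f\dd(0,c)=f\dd(0,0)$, and Lemma~\ref{lem:shift} now gives
\[
f\dd(b,c)=f\dd(b,0)=f(pb)
\]
for all $b$ and $c$. As $\dd$ is surjective, every $\nu$-class meets $p(B)$. By Step~3, $p(B)=D$.

\medskip
\noindent\emph{Step 5. Reflection from the fibre over $0$.}
We have shown that $p$ is bijective. By the two symmetries, so are $p'$, $s$ and $s'$, and hence so is $u$. Equation \eqref{eq:4} now says that $\sigma(-,c)\circ\tau(-,c)$ is the identity for every $c\in C$. Since $\sigma(-,c)$ is injective, $\tau(-,c)$ is bijective. By \eqref{eq:2},
\[
\dd(-,c)=(p')^{-1}\circ\tau(-,c)\circ p'p
\]
is bijective for every $c$. Thus $A\to D\times C$ is an isomorphism.
\end{proof}

The conclusion of Theorem~\ref{thm:exchange} makes no mention of the base point, and can therefore be reflected along the pointification functor.

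\begin{corollary}
\label{cor:exchange}
Let $A$ be an admissible algebra under $S$, with a transversal double decomposition $(B,C;D,E)$. Then $A\to D\times C$ and $A\to B\times E$ are isomorphisms. Consequently, all transition maps between $B$ and $D$, and between $C$ and $E$, are bijective.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:P}, applying $P$ gives a transversal double decomposition of $P(A)$. By Theorem~\ref{thm:exchange}, $P$ sends both canonical maps to isomorphisms, and $P$ is conservative.
\end{proof}

\section{Fitting congruences}
\label{sec:fitting}

An arbitrary double decomposition need not be transversal. In this section we split it into two parts, one of which is transversal, while the other becomes so after $D$ and $E$ are interchanged. Throughout, $A$ is an admissible (one-sorted) algebra under $S$, with a double decomposition $(B,C;D,E)$.

Let $t\colon X\to Y$ be a transition map and $\psi\in\Con Y$. We already know that $t^{-1}(\psi)$ does not depend on the choice of $t$. It is moreover a congruence. Indeed, if $\dd(b_j,c)\mathrel\psi\dd(b_j',c)$ for $j=1,\dots,n$, and $\omega$ is an $n$-ary basic operation, then the transition map $\dd(-,\omega(c,\dots,c))$ sends $\omega(b_1,\dots,b_n)$ and $\omega(b_1',\dots,b_n')$ to $\psi$-related elements; the other cases are the same. For $\theta\in\Con X$, we write $t_*(\theta)$ for the congruence generated by the image of $\theta$. It is the least $\psi$ with $\theta\le t^{-1}(\psi)$, so it too is independent of the choice of $t$.

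Put $\bar B=D$, $\bar D=B$, $\bar C=E$ and $\bar E=C$, and choose a transition map $t_X\colon X\to\bar X$ for each factor $X$. Define congruences on the factors by
\[
K_X^0=\Delta,\qquad K_X^{n+1}=t_X^{-1}\bigl(K_{\bar X}^n\bigr),
\qquad\qquad
J_X^0=\nabla,\qquad J_{\bar X}^{n+1}=(t_X)_*\bigl(J_X^n\bigr).
\]
By induction, the sequences $K^n_X$ increase and the sequences $J^n_X$ decrease. Since the heights are finite, there is an $N$ from which all of them are constant.

\begin{definition}
The \emph{Fitting congruences} of the factor $X$ are $\kappa_X=K^N_X$ and $\iota_X=J^N_X$.
\end{definition}

\begin{lemma}
\label{lem:compatible}
The families $(\kappa_X)$ and $(\iota_X)$ are compatible.
\end{lemma}

\begin{proof}
We show by induction that $(K^n_X)$ and $(J^n_X)$ are compatible, the case $n=0$ being trivial. For the transition maps $X\to\bar X$ the claim follows from the definitions and the monotonicity of the sequences. The symmetries permute the other four cases transitively, so it suffices to treat $B\to E$.

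Let $b\mathrel{K_B^{n+1}}b'$. Fix $c\in C$, and let $(d,e)$ and $(d',e')$ be the elements of $D\times E$ corresponding to $(b,c)$ and $(b',c)$. Then $d\mathrel{K_D^n}d'$, and the induction hypothesis gives
\[
\cc(d,e')\mathrel{K^n_C}\cc(d',e')=c=\cc(d,e).
\]
Since $\cc(d,-)$ is a transition map $E\to C$, we conclude that $e\mathrel{K_E^{n+1}}e'$.

For the second family, the inverse image of $J_E^{n+1}$ in $B$ is a congruence, so we need only consider generators of $J_B^{n+1}$. These are the pairs $b=\bb(d,e)$, $b'=\bb(d',e)$ with $d\mathrel{J^n_D}d'$. By the induction hypothesis, $c=\cc(d,e)$ and $c'=\cc(d',e)$ are $J^n_C$-related. Hence
\[
\ee(b',c)\mathrel{J_E^{n+1}}\ee(b',c')=e=\ee(b,c),
\]
so that the transition map $\ee(-,c)$ sends $(b,b')$ into $J^{n+1}_E$.
\end{proof}

\begin{theorem}
\label{thm:fitting}
With the notation above, the following hold.
\begin{enumerate}[(1)]
\item In the double decomposition formed by the algebras $X/\kappa_X$, the transition maps between $B/\kappa_B$ and $D/\kappa_D$, and between $C/\kappa_C$ and $E/\kappa_E$, are bijective.
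\item In the double decomposition formed by the algebras $X/\iota_X$, the transition maps between $B/\iota_B$ and $E/\iota_E$, and between $C/\iota_C$ and $D/\iota_D$, are bijective.
\item For each factor $X$, the canonical map $X\to X/\kappa_X\times X/\iota_X$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compatible} and Remark~\ref{rmk:compatible}, the two families do give double decompositions of quotients of $A$. These quotients are admissible by Proposition~\ref{prop:P}.

(1) Since $\kappa_X=t_X^{-1}(\kappa_{\bar X})$, the transition maps in question are injective. The double decomposition is thus transversal, and Corollary~\ref{cor:exchange} applies.

(2) Fix $c\in C$. For $y\in B$, define
\[
m_y\colon B\to B,\qquad m_y(x)=\bb\bigl(\dd(x,c),\ee(y,c)\bigr).
\]
This is a composite of transition maps $B\to D\to B$, and it fixes $y$. Its iterate $m_y^N$ sends $\nabla$ into $J_B^{2N}=\iota_B$. Therefore
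\begin{equation}
\label{eq:contract}
m_y^N(x)\mathrel{\iota_B}y\qquad\text{for all }x\in B.
\end{equation}
Suppose that $\ee(x,c)\mathrel{\iota_E}\ee(y,c)$. By compatibility, $m_y(x)$ is $\iota_B$-related to $\bb(\dd(x,c),\ee(x,c))=x$. As $m_y$ preserves $\iota_B$, it follows that $m_y^N(x)\mathrel{\iota_B}x$, and so $x\mathrel{\iota_B}y$ by \eqref{eq:contract}. Thus the transition maps $B/\iota_B\to E/\iota_E$ are injective. By symmetry, so are the transition maps $C/\iota_C\to D/\iota_D$. This means that the double decomposition $(B/\iota_B,C/\iota_C;E/\iota_E,D/\iota_D)$ is transversal, and Corollary~\ref{cor:exchange} applies again.

(3) By symmetry we may take $X=B$. Let $x,y\in B$. By (1), $m_y$ induces a bijection of $B/\kappa_B$, so there is an $x'$ with $m_y^N(x')\mathrel{\kappa_B}x$. Together with \eqref{eq:contract}, this proves surjectivity.

For injectivity, we first note that every $\theta\in\Con B$ satisfies
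\begin{equation}
\label{eq:rank}
\hgt\bigl((t_B)_*\theta\bigr)=\hgt(\theta)-\hgt(\theta\wedge K^1_B).
\end{equation}
Indeed, by modularity, $\theta\mapsto\tilde\theta=\theta\times\Delta$ is an isomorphism from $\Con B$ onto the interval $[\Delta,\gamma]$ of $\Con A$. It sends $\theta\wedge K_B^1$ to $\tilde\theta\wedge\delta$. Under the identification of $\Con D$ with $[\delta,\nabla]$, the congruence $(t_B)_*\theta$ corresponds to $\tilde\theta\vee\delta$. Hence \eqref{eq:rank} is the equality $\hgt(\tilde\theta\vee\delta)-\hgt(\delta)=\hgt(\tilde\theta)-\hgt(\tilde\theta\wedge\delta)$.

Now $(t_B)_*\iota_B=\iota_D$ and $(t_D)_*\iota_D=\iota_B$. Equation \eqref{eq:rank} and its analogue for $D$ force $\iota_B\wedge K_B^1=\Delta$ and $\iota_D\wedge K_D^1=\Delta$. Thus $t_B$ and $t_D$ send distinct $\iota$-related elements to distinct $\iota$-related elements, and so do their alternating composites. Since $\kappa_B$ is the kernel of such a composite, $\kappa_B\wedge\iota_B=\Delta$.
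\end{proof}

\section{Unique factorisation}
\label{sec:unique}

An algebra is \emph{directly indecomposable} if it is non-trivial and is not isomorphic to a product of two non-trivial algebras. In the absence of a base point, factors can only be compared after pulling back to $S$. This leads to the following form of the classical notion of isotopy (see \cite{GH,MMT}).

\begin{definition}
Two algebras $X$ and $Y$ are \emph{strongly $S$-isotopic}, written $X\approx Y$, if there are bijections $h_z\colon X\to Y$, for $z\in S$, such that
\begin{enumerate}[(i)]
\item the map $(x,z)\mapsto(h_z(x),z)$ is an isomorphism $X\times S\to Y\times S$;
\item taking images under $h_z$ is a bijection $\Con X\to\Con Y$, and this bijection does not depend on $z$.
\end{enumerate}
\end{definition}

\begin{remark}
\label{rmk:isotopy}
The relation $\approx$ is an equivalence relation, and isomorphic algebras are strongly $S$-isotopic. If $S$ has one element, then $\approx$ is isomorphism. If $X\approx Y$ and $\theta\in\Con X$ corresponds to $\theta'\in\Con Y$, then the $h_z$ induce a strong $S$-isotopy $X/\theta\approx Y/\theta'$. Moreover, as $h_z$ is a bijection, a family of congruences gives a direct decomposition of $X$ if and only if the corresponding family gives one of $Y$. Hence every factorisation of $X$ into directly indecomposable algebras yields one of $Y$, with strongly $S$-isotopic factors.
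\end{remark}

\begin{lemma}
\label{lem:isotopy}
Let $X$ and $Y$ be factors, from different sides, of a double decomposition of an admissible algebra $A$ under $S$. If the transition maps $X\to Y$ are bijective, then $X\approx Y$.
\end{lemma}

\begin{proof}
After renaming the factors, we may assume that $X=B$ and $Y=D$. Let $j$ be the composite $S\to A\to C$, and put $h_z=\dd(-,j(z))$. Condition (i) holds because $\dd$ and $j$ are homomorphisms. As observed in Section~\ref{sec:fitting}, the inverse image of a congruence under $h_z$ is a congruence, independent of $z$. The same is true of $h_z^{-1}$, which is a transition map of the double decomposition $(B,C;D,C)$. This gives (ii).
\end{proof}

\begin{theorem}
\label{thm:isotopy}
An admissible algebra $A$ under $S$ is a finite product of directly indecomposable algebras. If
\[
A\cong B_1\times\dots\times B_m\cong D_1\times\dots\times D_n
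\]
with all the factors directly indecomposable, then $m=n$ and, after renumbering, $B_k\approx D_k$ for every $k$.
\end{theorem}

\begin{proof}
We use induction on the height of $\Con A$, regarding the trivial algebra as the empty product. There is nothing to prove if $A$ is trivial or directly indecomposable. Otherwise $A$ is a product of two proper quotients. These are admissible and have congruence lattices of smaller height, so a factorisation exists.

For a proper quotient $X$ of $A$, let $\mu(X)$ be the multiset of the $\approx$-classes of the factors in a factorisation of $X$ into directly indecomposable algebras. By the induction hypothesis it is well defined. By Remark~\ref{rmk:isotopy}, $\mu(X)=\mu(Y)$ whenever $X\approx Y$.

Consider two factorisations as in the statement; necessarily $m,n\ge2$. Put
\[
B=B_1,\qquad C=B_2\times\dots\times B_m,\qquad D=D_1,\qquad E=D_2\times\dots\times D_n.
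\]
These are proper quotients of $A$, and they form a double decomposition. By Theorem~\ref{thm:fitting} and Lemma~\ref{lem:isotopy},
\begin{align*}
\mu(B)+\mu(C)
&=\mu(B/\kappa_B)+\mu(B/\iota_B)+\mu(C/\kappa_C)+\mu(C/\iota_C)\\
&=\mu(D/\kappa_D)+\mu(E/\iota_E)+\mu(E/\kappa_E)+\mu(D/\iota_D)\\
&=\mu(D)+\mu(E).
\end{align*}
The first multiset consists of the classes of the $B_k$, and the last of those of the $D_k$.
\end{proof}

We can now answer the question recalled in the introduction.

\begin{theorem}
\label{thm:main}
Let $A$ be an algebra with a one-element subalgebra, and suppose that $\Con A$ is a modular lattice of finite height. Then $A$ is a finite product of directly indecomposable algebras, and the factors are unique up to order and isomorphism.
\end{theorem}

\begin{proof}
Let $S$ be the one-element subalgebra. Then $A$ is admissible under $S$ by Example~\ref{ex:point}, and $\approx$ is isomorphism by Remark~\ref{rmk:isotopy}. Apply Theorem~\ref{thm:isotopy}.
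\end{proof}

\begin{corollary}
Let $A$ be as in Theorem~\ref{thm:main}. If $A\cong B\times C\cong B\times E$, then $C\cong E$. If $A\cong B^k\cong D^k$ for some integer $k\ge1$, then $B\cong D$.
\end{corollary}

\begin{proof}
Each of these factors is a quotient of $A$, and so is a finite product of directly indecomposable algebras. Compare the resulting factorisations of $A$.
\end{proof}

\begin{remark}
Nothing is lost by considering only finite products. Infinitely many non-trivial factors would give an infinite chain of kernels of projections in $\Con A$.
\end{remark}

We end with two examples. The first shows that the hypotheses of Theorem~\ref{thm:main} are strictly weaker than those of the earlier results. The second, which is well known, shows that isotopy cannot be replaced by isomorphism in Theorem~\ref{thm:isotopy}.

\begin{example}
Let $A_1$ be the rational vector space $\mathbb Q^2$, let $A_2$ be the three-element chain regarded as a lattice, and let $A_3$ be a two-element set with no operations. Equip $A=A_1\times A_2\times A_3$ with all operations $f_1\times f_2\times f_3$, where the $f_k$ are term operations of the $A_k$ of the same positive arity. Then $A$ has a one-element subalgebra, and
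\[
\Con A\cong\Con A_1\times\Con A_2\times\Con A_3
\]
is modular of height $5$ and not distributive. The algebra $A$ is infinite, and its congruences do not permute because those of $A_2$ do not. Moreover, $\Con(A\times A)$ contains the partition lattice of a four-element set, and so is not modular.
\end{example}

\begin{example}
Let $X$ and $Y$ be the algebras on $\mathbb Z/2\mathbb Z$ with the ternary operation $x+y+z$ and one unary operation, which is the identity in $X$ and $x\mapsto x+1$ in $Y$. They are not isomorphic, but $(x,y)\mapsto(x+y,y)$ is an isomorphism $X\times Y\to Y\times Y$. The algebra $A=X\times Y$ lies in a Mal'tsev variety, so it is admissible under $S=A$ by Example~\ref{ex:variety}. It has no one-element subalgebra.
\end{example}

\end{document}
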